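\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={16cm,22cm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Approximation without critical points: a short proof]{A short proof of smooth
approximation without critical points for mappings between Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach space, Morse-Sard theorem, approximation, critical point, open embedding}
\subjclass[2020]{46T20, 46B20, 58B10}

\begin{abstract}
Azagra, Dobrowolski and Garc\'ia-Bravo proved that continuous mappings from $c_0$, $\ell_p$
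or $L^p$, $1<p<\infty$, into a quotient space can be finely approximated by smooth mappings
with everywhere surjective derivative. We give a short, self-contained proof which needs
neither diffeomorphic extraction of sets nor fine $C^1$ approximation. Its tools are
partitions of unity, flows of vector fields and Baire's theorem. The argument yields $C^k$
approximations on every separable Banach space with a $C^k$ bump function, whenever the
target is a quotient by an infinite-dimensional subspace.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof of the two main theorems of Azagra, Dobrowolski and
Garc\'ia-Bravo \cite[Theorems 1.1 and 1.2]{ADG}. All spaces are real, and $x$ is a
\emph{critical point} of a mapping $g$ if $Dg(x)$ is not surjective.

\begin{thm}\label{Hilbert}
Suppose that $E$ and $F$ are separable Hilbert spaces with $\dim E=\infty$, and that
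$f:E\to F$ and $\varepsilon:E\to(0,\infty)$ are continuous. Then some $C^\infty$ mapping
$g:E\to F$ without critical points satisfies $\|f(x)-g(x)\|\le\varepsilon(x)$ for all
$x\in E$.
\end{thm}

\begin{thm}\label{classical}
Suppose that $E$ is $c_0$, $\ell_p$ or $L^p=L^p[0,1]$, where $1<p<\infty$, that the Banach
space $F$ is the image of $E$ under a bounded linear operator, and that $f:E\to F$ and
$\varepsilon:E\to(0,\infty)$ are continuous. Then some $C^k$ mapping $g:E\to F$ without
critical points satisfies $\|f(x)-g(x)\|\le\varepsilon(x)$ for all $x\in E$, where $k$ is the
order of smoothness of $E$.
\end{thm}

The order of smoothness is $\infty$ for $c_0$ and for even integers $p$; otherwise it is the
largest integer strictly below $p$. (For odd $p$ the arXiv version of \cite{ADG} prints $k=p$.
This must be read as $k=p-1$, since the statement with $k=p$ is false; see Remark
\ref{sharp}.)

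We will obtain both theorems from the following more general one, whose proof is no longer. A
\emph{bump function} is a nonzero real function with bounded support.

\begin{thm}\label{general}
Let $E$ be a separable Banach space with a $C^k$ bump function, $k\in\N\cup\{\infty\}$, and
let $F$ be a Banach space. Assume that some bounded linear operator from $E$ onto $F$ has
infinite-dimensional kernel. If $U\subset E$ is open and $f:U\to F$,
$\varepsilon:U\to(0,\infty)$ are continuous, then there is a $C^k$ mapping $g:U\to F$ without
critical points such that $\|f(x)-g(x)\|<\varepsilon(x)$ for all $x\in U$.
\end{thm}

Indeed, each space $E$ of Theorem \ref{classical} has an equivalent norm of class $C^k$ away
from the origin \cite[Section V.1]{DGZ}, and hence a $C^k$ bump function. It is also
isomorphic to $E\oplus E$, and projecting onto one summand before mapping onto $F$ gives a
surjection with infinite-dimensional kernel. So Theorem \ref{classical} follows, and Theorem
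\ref{Hilbert} is its case $E=\ell_2$. The other approximation theorems stated in the
introduction of \cite{ADG} are recovered in Section \ref{remarks}.

These results are substitutes for the Morse-Sard theorem, which fails on $\ell_2$ by an
example of Kupka \cite{Kupka}. Eells and McAlpin \cite{EM} approximated continuous functions
on $\ell_2$ by smooth ones whose critical values form a null set, and Azagra and Cepedello
Boiso \cite{AC} removed the critical points altogether for mappings $\ell_2\to\R^m$. Real
functions on separable spaces were treated by H\'ajek and Johanis \cite{HJ}, for smooth spaces
containing $c_0$, and by Azagra and Jim\'enez-Sevilla \cite{AJ}, who settled the $C^1$ case.
Infinite-dimensional targets were reached in \cite{ADG}. Later work includes a relative version
\cite{GB}, nonseparable versions \cite{AGJ} and real-analytic versions \cite{Wang}.

The proof in \cite{ADG} uses partitions of unity on a locally uniformly convex sphere to build
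an approximation whose critical set lies locally in continuous graphs of infinite codimension.
A long construction, extending work of Renz and of West, then provides a diffeomorphism of $E$
onto the complement of that set. Outside the Hilbert case, higher smoothness is recovered
afterwards from fine $C^1$ approximation theorems such as that of Moulis \cite{Moulis}.

We keep the idea, used in \cite{AC,ADG}, of composing a first approximation with a mapping
that avoids its critical set, but we ask much less of both. Fix a dense subspace $G\subset E$
of countable dimension.
\begin{itemize}
\item Step 1: Starting from an ordinary partition of unity and one generic linear surjection,
we approximate $f$ by a $C^k$ mapping $\varphi$ with no critical points \emph{in $G$}. The
shape of the critical set $C_\varphi$ plays no role.
\item Step 2: We find a $C^k$ open embedding $h:U\to U\setminus C_\varphi$ close to the
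identity. It need not be onto.
\item Step 3: We take $g=\varphi\circ h$.
\end{itemize}
Here a \emph{$C^k$ open embedding} is a $C^k$ diffeomorphism onto an open set. Step 2 is
provided by the next result, proved in Section \ref{avoiding}.

\begin{thm}\label{avoid}
Let $E$ be a separable Banach space with a $C^k$ bump function, and let
$G_1\subset G_2\subset\cdots$ be closed subspaces whose union $G$ is dense in $E$. Let
$U\subset E$ be open, and let $C$ be a relatively closed subset of $U$ with
$C\cap G=\emptyset$. Then, for every open set $\Omega\subset U\times U$ containing the
diagonal, there is a $C^k$ open embedding $h:U\to U\setminus C$ such that $(x,h(x))\in\Omega$
for all $x\in U$.
\end{thm}

Several ingredients have precedents. Compressing a manifold into a neighborhood of a skeleton
is the classical way to construct submersions of open manifolds \cite{Phillips}, and
neighborhoods of finite-dimensional filtrations are central to the work of Eells and Elworthy
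\cite{EE}. Our vector fields are patched together like the pseudo-gradient fields of Palais
\cite{Palais}. The formula for $\varphi$ is that of \cite{AC,ADG}, with a single operator in
place of a sequence. Keeping derivatives away from a $\sigma$-compact subset of the dual is an
idea found in \cite{HJ}; see also \cite{GB}. No result of these papers is used in the proofs
of Theorems \ref{general} and \ref{avoid}.

\section{Avoiding closed sets which miss a dense subspace}\label{avoiding}

In this section $E$ is a separable Banach space with a $C^k$ bump function, and $U$ is a
nonempty open subset of $E$. We first build a flow that pushes points towards one subspace, and
then compose a sequence of such flows.

We use two standard facts. First, every open cover of $U$ has a subordinate locally finite
$C^k$ partition of unity $\{\psi_j\}_{j\in\N}$ \cite{BF}. To recall the proof, the bump
function and the Lindel\"of property give $C^k$ functions $b_j:E\to[0,1]$, each supported in a
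member of the cover, such that the interiors of the sets $\{b_j=1\}$ cover $U$; one takes
$\psi_j=b_j\prod_{i<j}(1-b_i)$. Second, if the integral curves of a $C^k$ vector field on $U$
exist for all $t\ge0$, then its time-one map is a $C^k$ open embedding of $U$ into $U$
\cite[Chapter XIV]{Lang}.

\subsection{Pushing towards one subspace}

\begin{lemma}\label{flow}
Let $L$ be a closed subspace of $E$ and $d=\dist(\cdot,L)$. Let $K\subset W\subset U$, with
$K$ closed in $U$ and $W$ open, and assume that $0<2d(x)<\dist(x,E\setminus U)$ for $x\in W$.
Then there is a $C^k$ vector field $V:U\to E$, vanishing off $W$, whose integral curves
$\gamma$ exist for all $t\ge0$ and satisfy:
\begin{enumerate}
\item $\|\gamma(t)-\gamma(s)\|\le 2\big(d(\gamma(s))-d(\gamma(t))\big)$ whenever $s\le t$;
\item $d\circ\gamma$ is differentiable, and $(d\circ\gamma)'(t)\le-1$ whenever
$\gamma(t)\in K$.
\end{enumerate}
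\end{lemma}

\begin{proof}
Since $d>0$ on $W$, the open sets
\[
W_{a,r}=\{x\in W:\ \|x-a\|<2d(x),\ r\,d(x)>1\},\qquad a\in L,\ r>0,
\]
cover $W$. Together with $U\setminus K$ they cover $U$. Take a subordinate partition of unity
$\{\psi_j\}$, let $J$ be the set of those $j$ for which $\psi_j$ vanishes outside some
$W_{a_j,r_j}$, and put
\[
V(x)=\sum_{j\in J}r_j\psi_j(x)(a_j-x),\qquad \lambda(x)=\sum_{j\in J}r_j\psi_j(x).
\]
Then $V=0$ off $W$ and $\|V\|\le2\lambda d$. Also $\lambda d\ge1$ on $K$, because
$\sum_{j\in J}\psi_j=1$ there.

Let $q:E\to E/L$ be the quotient map, so that $d(x)=\|qx\|$ and $qV(x)=-\lambda(x)qx$. Along
an integral curve we therefore have
$q\gamma(t)=\exp\big(-\int_0^t\lambda\circ\gamma\big)\,q\gamma(0)$, and so
\[
(d\circ\gamma)'=-(\lambda d)\circ\gamma,\qquad \|\gamma'\|\le-2(d\circ\gamma)'.
\]
This gives (2) and, after integration, (1).

A curve starting outside $W$ is constant. If $\gamma(0)\in W$ and $\gamma$ is defined on
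$[0,b)$ with $b<\infty$, then by (1) it has finite length, and it converges as $t\to b$ to a
point within distance $2d(\gamma(0))$ of $\gamma(0)$. That point lies in $U$, so $\gamma$ can
be continued beyond $b$.
\end{proof}

\subsection{Composing the flows}

The $n$-th flow will push the points near $G_n$ into a thin neighborhood of $G_n$ that misses
$C$. We let the thresholds increase with $n$, so that each point is moved at most twice.

\begin{proof}[Proof of Theorem \ref{avoid}]
Give $E\times E$ the maximum norm, and for $x\in U$ define
\[
\delta(x)=\min\big\{1,\dist\big((x,x),(E\times E)\setminus\Omega\big)\big\},\qquad
\rho(x)=\min\{\delta(x),\dist(x,C)\},
\]
with $\dist(x,\emptyset)=\infty$. Both functions are $1$-Lipschitz, we have
$0<\delta\le\dist(\cdot,E\setminus U)$, and $\rho$ vanishes exactly on $C$. It is enough to
find a $C^k$ open embedding $h:U\to U\setminus C$ with $\|h(x)-x\|<\delta(x)$ for all $x$.

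Write $d_n=\dist(\cdot,G_n)$. The functions $d_n$ decrease pointwise to $0$, and $d_n>0$ on
$C$. Fix numbers $0<c_1<c_2<\cdots<1/2$, and consider the following subsets of $U$:
\begin{align*}
A_n&=\{d_n\le c_n\rho\}, & W_n&=\{c_n\rho<d_n<c_{n+1}\delta\},\\
B_n&=\{d_n\le c_n\delta\}, & K_n&=\{c_{n+1}\rho\le d_n\le c_n\delta\}.
\end{align*}
The sequences $(A_n)$ and $(B_n)$ are increasing, the interiors of the $B_n$ cover $U$, and
\begin{equation}\label{sets}
A_n\cap C=\emptyset,\qquad A_n\cap W_n=\emptyset,\qquad K_n\subset W_n\subset B_{n+1}.
\end{equation}
(For the first relation and for $K_n\subset W_n$, use that $\rho$ and $d_n$ have no common
zero.) On $W_n$ we have $0<2d_n<\delta$, so Lemma \ref{flow} applies to $G_n$, $K_n$ and
$W_n$. Let $\tau_n:U\to U$ be the time-one map of the resulting vector field. It is a $C^k$
open embedding which fixes every point outside $W_n$. Being injective, it maps $W_n$ into
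$W_n$.

\begin{claim}\label{claim}
$\tau_n(B_n)\subset A_{n+1}$.
\end{claim}

\begin{proof}
Let $\gamma$ be an integral curve with $\gamma(0)\in B_n$. The functions $c_n\delta$ and
$c_{n+1}\rho$ are $\frac12$-Lipschitz, so by Lemma \ref{flow}(1) both $d_n-c_n\delta$ and
$d_n-c_{n+1}\rho$ are nonincreasing along $\gamma$. In particular $\gamma$ stays in $B_n$. If
$\gamma(1)\notin A_{n+1}$, then $d_n\ge d_{n+1}>c_{n+1}\rho$ at $\gamma(1)$, and hence
$d_n>c_{n+1}\rho$ on all of $\gamma([0,1])$. Thus $\gamma([0,1])\subset K_n$, and Lemma
\ref{flow}(2) gives $d_n(\gamma(1))\le d_n(\gamma(0))-1<0$, which is impossible.
\end{proof}

Put $h_n=\tau_n\circ\cdots\circ\tau_1$. For $j<n$ we have $W_j\subset B_n$, so $\tau_j$ maps
$B_n$ into itself. By the claim, $h_n(B_n)\subset A_{n+1}$. For $j>n$, \eqref{sets} shows that
$\tau_j$ fixes $A_{n+1}$ pointwise. Hence $h_j=h_n$ on $B_n$ for all $j\ge n$, and we may
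define $h:U\to U\setminus C$ by
\[
h=h_n\quad\text{on } B_n.
\]
Any two points lie in the interior of a common $B_n$, so $h$ is an injective local $C^k$
diffeomorphism, that is, an open embedding.

It remains to estimate $\|h(x)-x\|$. If $x$ lies in no $W_n$, then $h(x)=x$. Otherwise let $m$
be the least index with $x\in W_m$, and put $y=\tau_m(x)$. Since $x\in B_{m+1}$, we have
$h(x)=h_{m+1}(x)=\tau_{m+1}(y)$. Two applications of Lemma \ref{flow}(1) give
\[
\|h(x)-x\|\le2d_{m+1}(y)+2\big(d_m(x)-d_m(y)\big)\le2d_m(x)<\delta(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{general}}

We begin by putting the kernel of the surjection in general position. Recall that the linear
span of a $\sigma$-compact set is $\sigma$-compact. By the theorems of Baire and Riesz, an
infinite-dimensional Banach space is not $\sigma$-compact, so its $\sigma$-compact subspaces
have infinite codimension.

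\begin{lemma}\label{generic}
Let $T_0:E\to F$ be a bounded linear surjection between Banach spaces with
$\dim\ker T_0=\infty$, and let $\Sigma\subset E^*$ be $\sigma$-compact in the norm topology.
Then there is a linear surjection $T:E\to F$ with $\|T\|\le1$ such that no nonzero element of
$\Sigma$ vanishes on $\ker T$.
\end{lemma}

\begin{proof}
Put $Z=\ker T_0$, and let $\mathcal L(E)$ be the Banach space of bounded operators on $E$. For
a compact set $Q\subset E^*\setminus\{0\}$, the set
\[
\mathcal O_Q=\{S\in\mathcal L(E):\ (\nu\circ S)|_Z\ne0\text{ for all }\nu\in Q\}
\]
is open, by compactness. To see that it is dense, fix $S\in\mathcal L(E)$. Again by
compactness, there are $w_1,\dots,w_m\in E$ such that no $\nu\in Q$ vanishes at all of them.
The subspace $Y=\spn\{(\nu\circ S)|_Z:\nu\in Q\}$ of $Z^*$ is $\sigma$-compact, hence of
infinite codimension. By the Hahn-Banach theorem there are $u_1,\dots,u_m\in E^*$ whose
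restrictions to $Z$ are linearly independent modulo $Y$. Let $S_t=S+t\sum_iu_i(\cdot)\,w_i$.
For $t\ne0$ and $\nu\in Q$,
\[
(\nu\circ S_t)|_Z=(\nu\circ S)|_Z+t\sum_{i=1}^m\nu(w_i)\,u_i|_Z\notin Y.
\]
Thus $S_t\in\mathcal O_Q$, and $S_t\to S$ as $t\to0$.

Now write $\Sigma\setminus\{0\}$ as a countable union of compact sets $Q_n$. The invertible
operators form a nonempty open subset of $\mathcal L(E)$, so by Baire's theorem one of them,
say $S$, lies in every $\mathcal O_{Q_n}$. The surjection $T_0\circ S^{-1}$ has kernel $S(Z)$,
and a small positive multiple of it is the required $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose finite-dimensional subspaces $G_1\subset G_2\subset\cdots$ whose union $G$ is dense in
$E$.

\smallskip
\noindent\textbf{Step 1.} Take a locally finite $C^k$ partition of unity $\{\psi_j\}_{j\in\N}$
on $U$ and points $a_j\in U$ such that
\begin{equation}\label{fine}
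\|f(x)-f(a_j)\|+\|x-a_j\|<\varepsilon(x)\qquad\text{whenever }\psi_j(x)\ne0.
\end{equation}
This is possible because the open sets
$\{x\in U:\|f(x)-f(a)\|+\|x-a\|<\varepsilon(x)\}$, $a\in U$, cover $U$. Since $U\cap G$ is
$\sigma$-compact and each $D\psi_j$ is continuous, the subspace
\[
\Sigma=\spn\{D\psi_j(x):\ j\in\N,\ x\in U\cap G\}
\]
of $E^*$ is $\sigma$-compact. Let $T$ be given by Lemma \ref{generic}, and define
\[
\varphi(x)=\sum_j\psi_j(x)\big(f(a_j)+T(x-a_j)\big),\qquad x\in U.
\]
This mapping is of class $C^k$, and $\|\varphi(x)-f(x)\|<\varepsilon(x)$ by \eqref{fine}.

Let $x\in U\cap G$ and $H=\bigcap_j\ker D\psi_j(x)$. Only finitely many $D\psi_j(x)$ are
nonzero, so any linear functional vanishing on $H$ is a linear combination of them and belongs
to $\Sigma$. By the choice of $T$, no nonzero linear functional vanishes on both $H$ and
$\ker T$. Hence $H+\ker T=E$ and $T(H)=F$. But $D\varphi(x)=T$ on $H$ by the product rule, so
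$D\varphi(x)$ is surjective. Thus the critical set $C_\varphi$ of $\varphi$ is disjoint from
$G$.

\smallskip
\noindent\textbf{Step 2.} The surjections form an open subset of the space of bounded operators
from $E$ to $F$ \cite[Theorem XV.3.4]{Lang}, so $C_\varphi$ is closed in $U$. The set
\[
\Omega=\{(x,y)\in U\times U:\ \|\varphi(y)-f(x)\|<\varepsilon(x)\}
\]
is open and contains the diagonal. Theorem \ref{avoid} gives a $C^k$ open embedding
$h:U\to U\setminus C_\varphi$ whose graph lies in $\Omega$.

\smallskip
\noindent\textbf{Step 3.} The $C^k$ mapping $g=\varphi\circ h$ satisfies
$\|g(x)-f(x)\|<\varepsilon(x)$, by the definition of $\Omega$. Its derivative
$Dg(x)=D\varphi(h(x))\circ Dh(x)$ is an isomorphism followed by a surjection, so $g$ has no
critical points.
\end{proof}

\section{Further consequences and remarks}\label{remarks}

\begin{remark}
Theorem \ref{general} contains the two technical generalizations
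\cite[Theorems 1.6 and 1.7]{ADG}, which concern $C^1$ approximation on infinite-dimensional
spaces. In the first, $E$ is separable and reflexive, and so has an equivalent $C^1$ norm
\cite[Corollary II.4.3]{DGZ}. In the second, such a norm and an unconditional basis $(e_j)$
are part of the hypotheses. If $\dim F<\infty$, our kernel condition is automatic. If
$\dim F=\infty$, the first theorem assumes that $F$ is a quotient of $E\cong E\oplus E$, and
the second that $F$ is a quotient of $\overline{\spn}\{e_j:j\in\mathbb P\}$ for a set
$\mathbb P\subset\N$ with infinite complement. In both cases $F$ is a quotient of a
complemented subspace of infinite codimension, so the kernel condition holds.
\end{remark}

Because Theorem \ref{general} allows open domains, it also gives the version for manifolds
\cite[Theorem 1.5]{ADG}.

\begin{corollary}
Let $f:M\to N$ be a continuous mapping between separable smooth manifolds modeled on $\ell_2$,
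and let $\mathcal U$ be an open cover of $N$. Then there is a $C^\infty$ mapping $g:M\to N$
without critical points such that, for each $x\in M$, some member of $\mathcal U$ contains
both $f(x)$ and $g(x)$.
\end{corollary}

\begin{proof}
Every such manifold is diffeomorphic to an open subset of $\ell_2$ \cite{EE,Kuiper}, so we may
assume that $M$ and $N$ are open in $\ell_2$. Apply Theorem \ref{general} with
$\varepsilon(x)=\sup_{O\in\mathcal U}\min\{1,\dist(f(x),\ell_2\setminus O)\}$.
\end{proof}

\begin{remark}\label{sharp}
The smoothness assumption in Theorem \ref{general} is necessary when $F\ne\{0\}$. Choose
$v\in F$ and $\nu\in F^*$ with $\|v\|=\|\nu\|=\nu(v)=1$. If $g:E\to F$ is $C^k$ and stays
within distance $1$ of $x\mapsto\|x\|v$, then $\theta\circ\nu\circ g$ is a $C^k$ bump function
for any compactly supported smooth $\theta:\R\to\R$ equal to $1$ on $[-1,1]$. Consequently, on
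a separable infinite-dimensional Banach space, every continuous mapping into $\R^m$ can be
finely approximated by $C^k$ mappings without critical points if and only if the space has a
$C^k$ bump function.

If $p$ is not an even integer, then $\ell_p$ and $L^p$ have no $C^k$ bump function with
$k\ge p$; see \cite{Kurzweil,BF} or \cite[Chapter V]{DGZ}. So the value of $k$ in Theorem
\ref{classical} is the best possible, and in particular it cannot be $p$ when $p$ is odd.
\end{remark}

\begin{remark}
The extraction theorems \cite[Theorems 1.3 and 1.4]{ADG} produce diffeomorphisms \emph{onto}
the complement of a closed set, and they are of interest in their own right. We have not
reproved them. The argument above shows that the approximation theorems do not require them.
\end{remark}

\end{document}
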